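\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\title{Crosscaps and Slice Genus in Mod 2 Instanton Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an adjunction inequality for framed instanton homology with $\Z/2$ coefficients: if a cobordism induces a non-zero map, then every closed connected surface $F$ in it has normal Euler number at most $2b_1(F;\Z/2)$. It follows that the concordance invariant $M$ of Ghosh and Miller Eismeier satisfies $|M(K)|\le 4g_4(K)$, which answers their question. The proof uses Bhat's exact triangle to produce $2$-torsion, and uses the torsion to exchange M\"obius bands for disks. Granting a comparison theorem announced by Daemi, Miller Eismeier and Scaduto, we also obtain the sharp bound on the number of disjoint surfaces in a closed smooth $4$-manifold which violate the Whitney--Massey inequality.
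\end{abstract}

\maketitle

\section{Introduction}

Framed instanton homology $I^\#$, due to Kronheimer and Mrowka \cite{KM11}, assigns groups to closed $3$-manifolds and maps to cobordisms. Over the complex numbers, Baldwin and Sivek \cite{BS23} showed that these maps obey an adjunction inequality. This is what ties the instanton homology of surgeries on a knot to its slice genus \cite{BS21}.

Over $\F=\Z/2$ the theory behaves differently. Bhat \cite{Bhat} found an exact triangle relating two surgeries on a knot to its singular instanton homology, and used it to exhibit $2$-torsion for the Poincar\'e sphere. The mod $2$ homology of surgeries was then studied by Li and Ye \cite{LY} and by Ghosh and Miller Eismeier \cite{GM}. The usual adjunction inequality is false in this setting, the eigenspace decomposition behind it is unavailable, and it is noted in \cite{GM} that no substitute is known. We supply one.

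All manifolds and embeddings are smooth, and $3$- and $4$-manifolds are oriented. Surfaces need not be orientable, and for a surface $F$ we put $b_1(F)=\dim H_1(F;\F)$. If $F$ is closed and embedded in a $4$-manifold, $e(F)$ is its normal Euler number. In the statement below, $\nu$ is the surface in $W$ which specifies the bundle.

\begin{theorem}\label{thm:main}
Let $(W,\nu)$ be a connected cobordism between closed connected $3$-manifolds, and suppose that $I^\#(W,\nu;\F)\neq 0$. Then every closed connected surface $F$ embedded in the interior of $W$ satisfies
\[
e(F)\le 2b_1(F).
\]
The inequality is strict if $\nu\cdot F$ is odd.
\end{theorem}

For an orientable surface of genus $g$ this reads $F\cdot F\le 4g$, and equality occurs for every $g$ (see Remark~\ref{rmk:sharp}). We call $e(F)-2b_1(F)$ the \emph{excess} of $F$.

For a knot $K\subset S^3$ there are integers $r_2(K)$ and $M(K)$ such that
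\[
\dim I^\#(S^3_n(K);\F)=r_2(K)+|n-M(K)|\qquad\text{for all integers } n\ne M(K),
\]
and $M$ is a concordance invariant \cite{GM,LY}. Ghosh and Miller Eismeier bound $M$ by the number of double points of an immersed slice disk. They ask whether $|M(K)|\le 4g_4(K)$ \cite[Question 1.12]{GM}, and verify this for twist knots and torus knots. Our main application is that it always holds.

For a connected surface $F\subset B^4$ with boundary $K$, let the \emph{slope} $s(F)\in\Z$ be the framing of $K$ which extends to a nowhere zero normal field on $F$. The slope is zero if $F$ is orientable.

\begin{theorem}\label{thm:slice}
If $K\subset S^3$ bounds a connected properly embedded surface $F\subset B^4$, then
\[
|M(K)-s(F)|\le 2b_1(F).
\]
In particular, $|M(K)|\le 4g_4(K)$ for every knot $K$.
\end{theorem}

Bounds of the same shape are known for the signature \cite{GL}, for the invariant $\upsilon$ \cite{OSS}, and for the invariants which Kronheimer and Mrowka extract from singular instanton homology in characteristic two \cite{KM21}. For alternating knots the two theorems give complete answers. Write $X_n(K)$ for the trace of $n$-surgery, and normalise the signature by $\sigma(T_{2,3})=-2$.

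\begin{corollary}\label{cor:alt}
If $K$ is alternating, then $M(K)=-2\sigma(K)$. Moreover, $X_n(K)$ contains a closed connected surface of positive excess if and only if $n>-2\sigma(K)$.
\end{corollary}

Massey \cite{Massey}, proving a conjecture of Whitney, showed that no surface in $S^4$ has positive excess. Levine, Ruberman and Strle \cite[Theorem 10.1]{LRS} extended this to negative definite manifolds with $H_1=0$. In an arbitrary closed $4$-manifold, Chow and Freedman \cite{CF} bound the total excess of certain disjoint families of non-orientable surfaces. They deduce that the number of disjoint locally flat projective planes with $|e|>2$ is bounded. Baraglia \cite{Baraglia} constrains such families using Seiberg--Witten invariants.

Theorem~\ref{thm:main} leads to the sharp count in the smooth category, through the work of Daemi, Liu and Miller Eismeier \cite{DLM} on Fr{\o}yshov's invariant $q_3$ \cite{Froyshov}. This last application needs a comparison between two models of framed instanton homology. The comparison is stated in \cite{GM}, but its proof is in the forthcoming work \cite{DMS}, so we list it as a hypothesis. Nothing else in this paper depends on it.

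\begin{theorem}\label{thm:count}
Assume Theorem~\ref{thm:comparison}. Let $X$ be a closed connected $4$-manifold and let $t(X)=\dim(\operatorname{Tors}H_1(X;\Z)\otimes\F)$. Then $X$ contains at most $b^+(X)+t(X)$ pairwise disjoint closed connected surfaces of positive excess.
\end{theorem}

A non-orientable surface carries no rational homology class, so this bound does not follow from the intersection form. It is attained for all values of $b^+$ and $t$, and it fails for topological manifolds (see Remark~\ref{rmk:count}).

\subsection{Motivation}

The standard proof of an adjunction inequality factors the cobordism through a neighbourhood of $F$. It therefore needs information about circle bundles over surfaces of every genus. Modulo $2$ we can instead treat one crosscap at a time.

A crosscap has a neighbourhood $S^1\times B^3$, whose boundary meets $F$ in a knot $C\subset S^1\times S^2$. The knot $C$ bounds a disk in the $2$-handle cobordism from any of its integral surgeries back to $S^1\times S^2$. If that cobordism induces a surjection, then Floer homology cannot distinguish the M\"obius band from a disk, apart from a shift in the Euler number. Doing this at every crosscap turns $F$ into a sphere.

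The non-trivial integral surgeries on $C$ all have first homology of order $4$. If they were all L-spaces, Floer's triangle would show that none of these maps is surjective. However, the traceless representations of $C$ form a single copy of $SO(3)$, which has $2$-torsion in its homology. Bhat's triangle carries this torsion into a surgery on $C$, just as it carries the torsion of the trefoil into the Poincar\'e sphere in \cite[\S 2]{Bhat}. The extra mod $2$ classes are exactly what surjectivity requires.

\subsection{Organisation}

Section~\ref{sec:applications} derives the applications from Theorem~\ref{thm:main}. Section~\ref{sec:review} lists the properties of instanton homology that we use. Section~\ref{sec:prelim} describes the neighbourhood of a crosscap and disposes of spheres. Section~\ref{sec:computation} contains the computation with Bhat's triangle, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. From now on, instanton homology has coefficients in $\F$.

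\section{Proofs of the Applications}\label{sec:applications}

\subsection{Slice surfaces}

We need Floer's triangle and the dimension formula of Li and Ye. Here $\omega$ is a closed $1$-manifold specifying a bundle, and $\mu$ is a meridian of $K$.

\begin{theorem}[Floer; see {\cite[Theorem 2.1 and \S 7]{Scaduto}}]\label{thm:floer}
For a framed knot $K\subset Y$ disjoint from $\omega$ and $n\in\Z$, there is an exact triangle
\[
I^\#(Y,\omega)\to I^\#(Y_n(K),\omega\cup\mu)\to I^\#(Y_{n+1}(K),\omega)\to I^\#(Y,\omega).
\]
Each map is induced by the corresponding $2$-handle cobordism with some bundle. \qed
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{LY}}]\label{thm:dimension}
Let $K\subset S^3$, $n\in\Z$ and $\omega\in\{\varnothing,\mu\}$. Then
\[
\dim I^\#(S^3_n(K),\omega)=r_2(K)+|n-M(K)|
\]
unless $n=M(K)$ and $n$ is even. In that case the two choices of $\omega$ give the dimensions $r_2(K)$ and $r_2(K)+2$, in some order. \qed
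\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
Cap off $F$ with the core of the $2$-handle to get a closed surface $\widehat F\subset X_n(K)$. It has $e(\widehat F)=n-s(F)$ and $b_1(\widehat F)=b_1(F)$, and it generates $H_2(X_n(K);\F)$. Its mod $2$ self-intersection is therefore $n$, so $s(F)$ is even.

Take the even integer $n=s(F)+2b_1(F)$, for which $\widehat F$ has excess zero. Consider the triangle
\[
I^\#(S^3)\to I^\#(S^3_n(K),\mu)\to I^\#(S^3_{n+1}(K))\to I^\#(S^3).
\]
The first map is induced by the punctured trace and a surface $\nu$ with boundary $\mu$. As $n$ is even, $\mu$ is non-zero in $H_1(S^3_n(K);\F)$. Hence $\nu$ is non-zero in $H_2(X_n(K),\partial X_n(K);\F)$, and $\nu\cdot\widehat F$ is odd. By Theorem~\ref{thm:main} the first map vanishes, so
\[
\dim I^\#(S^3_{n+1}(K))=\dim I^\#(S^3_n(K),\mu)+1.
\]
If $M(K)\ge n+1$, then neither $n$ nor the odd number $n+1$ is exceptional in Theorem~\ref{thm:dimension}, and the dimension would drop by one instead. Thus $M(K)\le s(F)+2b_1(F)$.

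Mirroring changes the sign of $s(F)$. It also changes the sign of $M(K)$, because $\dim I^\#$ is unaffected by reversing orientation. This gives the other inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alt}]
The checkerboard surfaces $F_\pm$ of an alternating diagram have definite Gordon--Litherland forms of opposite signs. The signature formula of \cite{GL} gives $\sigma(K)=\pm b_1(F_\pm)-s(F_\pm)/2$, that is,
\[
s(F_+)-2b_1(F_+)=-2\sigma(K)=s(F_-)+2b_1(F_-).
\]
By Theorem~\ref{thm:slice}, $M(K)$ lies between the outer terms, so $M(K)=-2\sigma(K)$. The surface $\widehat F_-\subset X_n(K)$ has excess $n+2\sigma(K)$, which is positive when $n>-2\sigma(K)$.

Now let $n\le M(K)$, and note that $M(K)$ is even. Exactly one of $n$ and $n+1$ is even. By choosing $\omega\in\{\varnothing,\mu\}$ in Theorem~\ref{thm:floer}, we can put either bundle on that surgery. Theorem~\ref{thm:dimension} shows that, for a suitable choice, the second group in the triangle has larger dimension than the third. The map induced by the punctured trace is then non-zero, and Theorem~\ref{thm:main} applies.
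\end{proof}

\begin{remark}\label{rmk:sharp}
In particular $M(T_{2,2g+1})=4g$, so the constant in $|M|\le4g_4$ is optimal. The proof also shows that the punctured $X_{4g}(T_{2,2g+1})$ induces a non-zero map for some bundle. It contains an orientable surface of genus $g$ and square $4g$.
\end{remark}

\subsection{Disjoint surfaces}

In this subsection $W:Y\to Y'$ denotes a cobordism between $\F$-homology spheres with $H_1(W;\F)=0$, and all bundles are trivial. We use the equivariant groups described in \cite[\S 2.2]{GM}, where $\widehat I$ is written $\widehat I_{\chi_2}$; see also \cite{DLM}.

\begin{proposition}\label{prop:q3}
There is an integer invariant $q_3$ of $\F$-homology spheres, with $q_3(S^3)=0$, which has the following properties.
\begin{enumerate}[label=(\roman*)]
\item \textup{(\cite[Theorem 2]{DLM})} $-b^+(W)\le q_3(Y')-q_3(Y)\le b^-(W)$.
\item \textup{(\cite[\S 2.2]{GM})} There is an $\F[x]$-module $\widehat I(Y)$, an exact sequence
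\[
\widehat I(Y)\xrightarrow{\;x\;}\widehat I(Y)\longrightarrow\widetilde I(Y),
\]
and an $\F[x]$-linear map $j_Y:\widehat I(Y)\to\F((x^{-1}))$. The least degree of a non-zero element in the image of $j_Y$ is $-q_3(Y)$. If $b^+(W)=0$, then $W$ induces maps $\widehat I(W)$ and $\widetilde I(W)$ commuting with the sequence, and
\[
j_{Y'}\circ\widehat I(W)=(1+a_1x^{-1}+a_2x^{-2}+\cdots)\,j_Y
\]
for some $a_i\in\F$. \qed
\end{enumerate}
\end{proposition}

The following is the hypothesis of Theorem~\ref{thm:count}.

\begin{theorem}[{\cite[Theorem 1.3.1]{DMS}, as stated in \cite[\S 2.3]{GM}}]\label{thm:comparison}
There are isomorphisms $\widetilde I(Y)\cong I^\#(Y)$ which identify $\widetilde I(W)$ with $I^\#(W)$ whenever $b^+(W)=0$.
\end{theorem}

\begin{lemma}\label{lem:strict}
Assume Theorem~\ref{thm:comparison}. If $b^+(W)=0$ and $W$ contains a closed connected surface of positive excess, then $q_3(Y')\ge q_3(Y)+1$.
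\end{lemma}

\begin{proof}
Otherwise $q_3(Y')=q_3(Y)$ by Proposition~\ref{prop:q3}(i). Pick $a\in\widehat I(Y)$ with $\deg j_Y(a)=-q_3(Y)$, and let $a'=\widehat I(W)(a)$. Then $j_{Y'}(a')$ has degree $-q_3(Y')$, the least possible, so $a'$ is not divisible by $x$. Its image in $\widetilde I(Y')$ is thus non-zero, and lies in the image of $\widetilde I(W)$. Hence $I^\#(W)\ne0$, contradicting Theorem~\ref{thm:main}.
\end{proof}

The plan is to enclose the surfaces one after another in negative definite cobordisms, so that $q_3$ rises at each step. Cutting a $4$-manifold along homology spheres by selecting handles goes back to Freedman and Taylor \cite{FT}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $F_1,\dots,F_k\subset X$ be disjoint and of positive excess. We begin with three reductions.

First, perform surgery on loops missing the $F_i$. Killing a free summand of $H_1(X;\Z)$ of rank $b_1(X)$ does not change $b^+$. After that, $t(X)$ further surgeries kill $H_1(X;\F)$. Each of these preserves the signature and raises $b_2$ by $2$, so it raises $b^+$ by $1$. It is therefore enough to show that $k\le b^+(X)$ when $H_1(X;\F)=0$.

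Second, sum each $F_i$ with a local $\RP^2$ of Euler number $2$. This preserves the excess and makes $F_i$ non-orientable. Third, blow up points of $F_i$ until its excess is exactly $1$. Then $e(F_i)$ is odd, and $F_i\cdot F_j=\delta_{ij}$ modulo $2$.

Let $N_i$ be disjoint tubular neighbourhoods of the $F_i$, and put
\[
V_i=X\setminus\operatorname{int}(N_{i+1}\cup\dots\cup N_k).
\]
The map $H_2(X;\F)\to H_2(X,V_i;\F)=\F^{k-i}$ records intersections with $F_{i+1},\dots,F_k$. It is onto, so $H_1(V_i;\F)=0$.

We shall construct compact connected $4$-manifolds $Z_i\subset\operatorname{int}V_i$ such that $H_1(Z_i;\F)=0$, the boundary $Y_i=\partial Z_i$ is an $\F$-homology sphere, and $q_3(Y_i)\ge i$. Along the way we blow up $X$ away from the $N_j$, which affects neither $b^+(X)$ nor the groups $H_1(V_j;\F)$. Let $Z_0$ be a ball.

Given $Z_{i-1}$, join it to $N_i$ by a $1$-handle to form $A=Z_{i-1}\natural N_i\subset V_i$. Since $\partial A$ is connected, $V_i$ has a handle decomposition relative to $A$ without $0$-handles. Let $A'$ be the union of $A$ and all the $1$-handles. The attaching circles of the $2$-handles span $H_1(A';\F)$. Select $2$-handles whose attaching circles form a basis, and let $Z_i$ be their union with $A'$. Then
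\[
H_1(Z_i;\F)=H_3(Z_i;\F)=0,\qquad H_2(Z_i;\F)=H_2(Z_{i-1};\F)\oplus\F\cdot[F_i].
\]
The mod $2$ intersection form is non-degenerate, so $Y_i$ is an $\F$-homology sphere. These conclusions do not depend on the framings of the selected handles.

Shrink $Z_{i-1}$ slightly and remove it from $Z_i$. This leaves a cobordism $W_i:Y_{i-1}\to Y_i$ which contains $F_i$ and has $H_1(W_i;\F)=0$ and $b_2(W_i)=1$. Let $z$ generate $H_2(W_i;\Q)$. As $F_i$ is non-orientable, $H_2(A';\Q)=H_2(Z_{i-1};\Q)$. So $z$ runs over some selected $2$-handle with multiplicity $c\ne0$. Blow up $m$ points on the core of that handle, and replace the handle by a neighbourhood of the proper transform of its core. This lowers its framing by $m$, and lowers $z\cdot z$ by $mc^2$. For large $m$ the new $W_i$ is negative definite, and Lemma~\ref{lem:strict} gives $q_3(Y_i)\ge i$.

Finally, the complement of $Z_k$ and a ball in $X$ is a cobordism from $Y_k$ to $S^3$. Its first homology with $\F$ coefficients vanishes, and it has $b^+\le b^+(X)$. Proposition~\ref{prop:q3}(i) gives $k\le q_3(Y_k)\le b^+(X)$.
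\end{proof}

\begin{remark}\label{rmk:count}
A line in $\CP^2$ has excess $1$. So does the zero section of the disk bundle $P_3$ over $\RP^2$ described in Section~\ref{sec:crosscap}, and the double of $P_3$ has $b_2=0$ and $H_1=\Z/2$. Connected sums of these two closed manifolds attain the bound for all values of $b^+$ and $t$.

On the other hand, the left-handed trefoil bounds a M\"obius band of slope $-6$, so its $(-1)$-trace contains a projective plane with $e=5$. Capping off with a contractible topological manifold \cite{Freedman} gives a locally flat surface of positive excess in a manifold with $b^+=t=0$.
\end{remark}

\section{Instanton Homology}\label{sec:review}

Our references for this section are \cite{KM11} and \cite[\S 7]{Scaduto}.

\subsection{Framed instanton homology}

The group $I^\#(Y,\omega)$ is defined for a based, closed, connected $3$-manifold $Y$ and a closed $1$-manifold $\omega\subset Y$. Up to isomorphism it depends on $\omega$ only through its class in $H_1(Y;\F)$. It has a relative $\Z/4$ grading and an absolute $\Z/2$ grading.

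Let $W:Y_0\to Y_1$ be a cobordism, and let $\nu\subset W$ be a surface with boundary $\omega_0\cup\omega_1$. Together with a framed path between the base points, they determine a map $I^\#(W,\nu)$, and these maps compose. We suppress the path, since Theorem~\ref{thm:main} holds for any choice of it. The result of summing two cobordisms along their paths is written $W\bowtie W'$.

\begin{proposition}\label{prop:facts}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item There are isomorphisms
\[
I^\#(Y\#Y',\omega\cup\omega')\cong I^\#(Y,\omega)\otimes I^\#(Y',\omega'),
\]
under which $W\bowtie W'$ induces the tensor product of the two maps.
\item If $Y$ is a rational homology sphere, then $I^\#(Y,\omega)$ has Euler characteristic $|H_1(Y;\Z)|$. A cobordism $W$ between rational homology spheres has degree $\frac32(\chi(W)+\sigma(W))$ modulo $2$.
\item If $p>0$, then $\dim I^\#(\pm L(p,1),\omega)=p$ for every $\omega$. The group $I^\#(S^1\times S^2,\omega)$ has dimension $2$ if $[\omega]=0$, and vanishes otherwise.
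\item The group $I^\#(\RP^3\#\RP^3)$ has dimension $4$ and is supported in a single $\Z/4$ grading.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is the K\"unneth theorem given by excision; see \cite[\S 5]{KM11} and \cite[\S 7]{Scaduto}. Part (ii) is \cite[Corollary 1.4 and \S 7]{Scaduto}. Part (iii) is Theorem~\ref{thm:dimension} for the unknot, together with the fact that the non-trivial $SO(3)$ bundle on $S^1\times S^2$ has no flat connection.

For (iv), we use \cite[Corollary 1.2]{Scaduto}. It says that for a quasi-alternating link $L$ with $l$ components, the integral $I^\#$ of the branched double cover is free and evenly graded. Its ranks in gradings $0$ and $2$ are $\frac12(\det L\pm2^{l-1})$. The connected sum of two Hopf links has $\det L=4$ and $l=3$.
\end{proof}

\subsection{Singular instanton homology}

For a knot $K\subset Y$, the groups $I^\#(Y,K)$ and $I^\natural(Y,K)$ are defined using the split union and the connected sum, respectively, of $K$ with a Hopf link. The Hopf link carries the non-trivial singular bundle. Both groups are relatively $\Z/4$ graded, and cobordism maps are homogeneous \cite[\S 4]{KM11}.

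The critical set of the unperturbed Chern--Simons functional for $I^\#(Y,K)$ is
\[
R(Y,K)=\{\rho:\pi_1(Y\setminus K)\to SU(2)\mid\operatorname{tr}\rho(\mu)=0\}.
\]
For $I^\natural(Y,K)$ it is the subset on which $\rho(\mu)=\mathbf i$.

For any knot we have
\begin{equation}\label{eq:double}
\dim I^\#(Y,K)=2\dim I^\natural(Y,K)\ge 2\dim_{\mathbb C}KHI(Y,K),
\end{equation}
where $KHI$ is the sutured instanton homology of the exterior with two meridional sutures. These are \cite[(1.1) and (1.2)]{BLY}, which rest on \cite[Corollary 8.7]{DS} and \cite[Proposition 1.4]{KM11}. The group $KHI(Y,K)$ is non-zero if that sutured manifold is taut \cite[Theorem 7.12]{KM10}.

Our main tool is the following triangle. For its validity over any coefficient ring, see also \cite[\S 2.3]{BLY}.

\begin{theorem}[Bhat {\cite[Theorems 1.1 and 5.1]{Bhat}}]\label{thm:bhat}
For a framed knot $K$ in a closed $3$-manifold $Y$, there is an exact triangle
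\[
I^\#(Y_0(K))\longrightarrow I^\#(Y_2(K))\xrightarrow{\;f_1\;}I^\#(Y,K)\xrightarrow{\;f_2\;}I^\#(Y_0(K)),
\]
in which $f_1$ and $f_2$ are cobordism maps. \qed
\end{theorem}

\section{Preliminaries for the Proof}\label{sec:prelim}

\subsection{The neighbourhood of a crosscap}\label{sec:crosscap}

Let $U$ be the mapping torus of the rotation
\[
(x_1,x_2,x_3)\mapsto(-x_1,-x_2,x_3)
\]
of $B^3$, so that $U\cong S^1\times B^3$. The diameter along the $x_1$-axis sweeps out a M\"obius band $B\subset U$. Its boundary is a knot $C\subset\partial U=S^1\times S^2$.

Let $\gamma$ be a one-sided simple closed curve on a surface $F$ in an oriented $4$-manifold. The normal bundle of $\gamma$ in $F$ is the M\"obius line bundle $L$, and the normal bundle of $F$ restricts to $L\oplus\R$ on $\gamma$. So $\gamma$ has a neighbourhood which, together with its intersection with $F$, is diffeomorphic to $(U,B)$. The diffeomorphism can be taken to preserve orientation, because $x_3\mapsto-x_3$ preserves $B$.

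For a surface $\Sigma$ whose boundary has a framing $\lambda$, write $e(\Sigma,\lambda)$ for the relative normal Euler number. It is additive under gluing. Let $\lambda_n$ be the framing of $C$ with $e(B,\lambda_n)=n$, so that $\lambda_{n+1}=\lambda_n+\mu$. Attaching a $2$-handle to $U$ along $(C,\lambda_n)$ gives the disk bundle $P_n$ over $\RP^2$ with oriented total space and Euler number $n$. Its boundary $Q_n$ is the result of $\lambda_n$-surgery on $C$, and the dual knot is a circle fibre. We need three of these manifolds.
\begin{itemize}
\item $Q_0$ is the double of the twisted $I$-bundle over $\RP^2$, so $Q_0=\RP^3\#\RP^3$.
\item $Q_1$ is the unit tangent bundle of $\RP^2$, so $Q_1=\pm L(4,1)$.
\item $Q_2$ is the quotient of $S^3$ by the quaternion group. Its fibre is non-zero in $H_1(Q_2;\F)$, by the Gysin sequence and the evenness of the Euler number.
\end{itemize}

\subsection{A cobordism in which $C$ bounds a disk}

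Let $G:Q_2\to S^1\times S^2$ be the cobordism which undoes the surgery by attaching a $2$-handle along the dual knot. Let $D\subset G$ be the cocore of the handle.

\begin{lemma}\label{lem:disk}
We have $\partial D=C$ and $e(D,\lambda_2)=0$. Every closed surface in $G$ has even intersection with $D$.
\end{lemma}

\begin{proof}
The belt circle of the handle is $C$. Its framing which extends over the cocore is given by a meridian of the attaching circle, and this meridian is $\lambda_2$. For the last statement, consider the exact sequence
\[
H_2(G;\F)\to H_2(G,Q_2;\F)=\F\to H_1(Q_2;\F).
\]
The first map is intersection with $D$. The second sends the generator to the fibre, so it is injective.
\end{proof}

\subsection{Spheres}

The case $F=S^2$ of Theorem~\ref{thm:main} is well known; compare \cite[\S 4]{LY}.

\begin{lemma}\label{lem:sphere}
Suppose that $(W,\nu)$ contains an embedded sphere $S$ with $S\cdot S>0$, or with $S\cdot S=0$ and $\nu\cdot S$ odd. Then $I^\#(W,\nu)=0$.
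\end{lemma}

\begin{proof}
Let $N$ be a tubular neighbourhood of $S$ which meets $\nu$ in fibres and misses the base path. Let $N^\circ:S^3\to\partial N$ be obtained by puncturing $N$. Join $N$ to the incoming end $Y_0$ by an arc ending near the base point. This factors $W$ through $(I\times Y_0)\bowtie N^\circ$. By Proposition~\ref{prop:facts}(i), it suffices to show that $N^\circ$ induces the zero map.

If $S\cdot S=0$ and $\nu\cdot S$ is odd, the target vanishes by Proposition~\ref{prop:facts}(iii). If $S\cdot S>0$, then the source and target are supported in even degree by Proposition~\ref{prop:facts}(ii) and (iii). The map has odd degree, since $\chi(N^\circ)=\sigma(N^\circ)=1$.
\end{proof}

\section{A Floer Homology Computation}\label{sec:computation}

The purpose of this section is to prove the following.

\begin{proposition}\label{prop:onto}
There is a closed surface $\nu_G\subset G$ for which the map
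\[
I^\#(G,\nu_G):I^\#(Q_2)\to I^\#(S^1\times S^2)
\]
is surjective.
\end{proposition}

We compute the singular instanton homology of $C$, pass to $Q_2$ with Bhat's triangle, and finish with Floer's triangle.

\begin{lemma}\label{lem:knot}
The group $I^\#(S^1\times S^2,C)$ has dimension one in each $\Z/4$ grading.
\end{lemma}

\begin{proof}
The exterior of $C$ is the mapping torus of a diffeomorphism of the annulus which exchanges the boundary circles and reverses the core. So it is the orientable $I$-bundle over the Klein bottle, with fundamental group
\[
\langle\mu,\tau\mid\tau\mu\tau^{-1}=\mu^{-1}\rangle.
\]
A traceless unit quaternion has inverse equal to its negative. Hence, for $\rho\in R(S^1\times S^2,C)$, the relation says that $\rho(\mu)$ and $\rho(\tau)$ anticommute. Thus $R(S^1\times S^2,C)$ is the space of orthonormal pairs of imaginary quaternions, which is $SO(3)$. The critical set for $I^\natural$ is a circle.

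We check that both critical sets are Morse--Bott. The kernel of the Hessian is the first cohomology of the orbifold fundamental group, with coefficients in the adjoint representation. The orbifold group of $C$ is obtained by setting $\mu^2=1$, and is $\Gamma=\Z/2\times\Z$. The subspace of $\mathfrak{su}(2)$ fixed by $\mu$ is a line on which $\tau$ acts by $-1$, so $H^*(\Gamma;\ad\rho)=0$. The orbifold group of the Hopf link is $V=(\Z/2)^2$. It acts without fixed vectors, so its cohomology vanishes too.

The groups relevant to $I^\#$ and $I^\natural$ are $\Gamma*V$ and $\Gamma*_{\Z/2}V$. By the Mayer--Vietoris sequence, their first cohomology groups are $\mathfrak{su}(2)$ and the line fixed by $\mu$. The dimensions $3$ and $1$ agree with those of the critical sets, as required.

Choose a small holonomy perturbation which restricts to a Morse function on $SO(3)$ with one critical point of each index $0,1,2,3$. The resulting complex for $I^\#$ has exactly one generator in each $\Z/4$ grading. It remains to show that its homology has dimension at least $4$.

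A Morse function on a circle has an even number of critical points, so $\dim I^\natural(S^1\times S^2,C)$ is even. The exterior of $C$ is irreducible and has incompressible boundary, so it is taut when given two meridional sutures. Hence $KHI(S^1\times S^2,C)\ne0$. Now \eqref{eq:double} shows that $I^\natural$ has dimension at least $2$, and that $I^\#$ has dimension at least $4$.
\end{proof}

\begin{lemma}\label{lem:six}
We have $\dim I^\#(Q_2)\ge6$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:bhat} to $(C,\lambda_0)$:
\[
I^\#(Q_0)\longrightarrow I^\#(Q_2)\longrightarrow I^\#(S^1\times S^2,C)\xrightarrow{\;f_2\;}I^\#(Q_0).
\]
The map $f_2$ is homogeneous. By Proposition~\ref{prop:facts}(iv) its target is supported in one grading, and by Lemma~\ref{lem:knot} its source has dimension one in each grading. So $\rk f_2\le1$, and
\[
\dim I^\#(Q_2)=4+4-2\rk f_2\ge6.\qedhere
\]
\end{proof}

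\begin{proof}[Proof of Proposition~\ref{prop:onto}]
Theorem~\ref{thm:floer} for $C$, with $n=1$ and $\omega=\varnothing$, gives an exact sequence
\[
I^\#(Q_1,\mu)\to I^\#(Q_2)\to I^\#(S^1\times S^2).
\]
The second map is induced by $G$ with a bundle which is trivial on both ends, and which is therefore represented by a closed surface $\nu_G$. The outer groups have dimensions $4$ and $2$ by Proposition~\ref{prop:facts}(iii). By Lemma~\ref{lem:six}, the second map has rank $2$.
\end{proof}

\begin{remark}
It follows that $\dim I^\#(Q_2)=6$. According to \cite[\S 2.3]{GM}, the groups $I^\#(SU(2)/\Gamma)$ for finite $\Gamma$ are also computed in \cite{DMS}, by equivariant methods.
\end{remark}

\section{Proof of the Inequality}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(W,\nu):(Y_0,\omega_0)\to(Y_1,\omega_1)$ contain $F$. Suppose that $F$ has positive excess, or that it has excess zero and $\nu\cdot F$ is odd. We show that $I^\#(W,\nu)=0$.

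Make $F$ transverse to $\nu$ and disjoint from the base path. If $F$ is orientable, sum it with a local $\RP^2$ of Euler number $2$. This changes neither the excess nor $\nu\cdot F$. So we may assume that $F$ is non-orientable, and we put $h=b_1(F)$.

Choose disjoint one-sided curves $\gamma_1,\dots,\gamma_h\subset F$ which miss $\nu$ and have connected planar complement. By Section~\ref{sec:crosscap}, they have small disjoint neighbourhoods $U_j$ with $(U_j,F\cap U_j)\cong(U,B)$. Let $C_j=F\cap\partial U_j$, and let
\[
F_0=F\setminus\operatorname{int}(U_1\cup\dots\cup U_h).
\]
Then $F_0$ is a sphere with $h$ holes. Give each $C_j$ the framing $\lambda_2$. By additivity,
\begin{equation}\label{eq:euler}
e(F_0,\lambda_2)=e(F)-2h.
\end{equation}

Join each $U_j$ to $Y_0$ by an arc which ends near the base point. Choose the arcs to be disjoint from one another and from $F$, $\nu$ and the base path. A collar of $Y_0$, neighbourhoods of the arcs, and the $U_j$ together form a cobordism
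\[
W':Y_0\to Y_0\,\#\,h(S^1\times S^2).
\]
Let $W''$ be the rest of $W$, and put $\nu''=\nu\cap W''$. Since $I^\#(W,\nu)$ factors through $I^\#(W'',\nu'')$, it is enough to show that the latter map is zero. The surface $F_0$ is properly embedded in $W''$, and its boundary consists of one copy of $C$ in each summand $S^1\times S^2$.

Now form the cobordism
\[
G'=(I\times Y_0)\bowtie\underbrace{G\bowtie\dots\bowtie G}_{h}\;:\;Y_0\,\#\,hQ_2\longrightarrow Y_0\,\#\,h(S^1\times S^2),
\]
using product paths which miss the $2$-handles. Let $\nu'\subset G'$ be the union of $I\times\omega_0$ and $h$ copies of $\nu_G$. By Propositions~\ref{prop:facts}(i) and~\ref{prop:onto}, the map $I^\#(G',\nu')$ is surjective.

In the composite $G'\cup W''$, the $h$ copies of the disk $D$ cap off $F_0$ to form an embedded sphere $S$. By Lemma~\ref{lem:disk} and \eqref{eq:euler},
\[
S\cdot S=e(F)-2h,\qquad(\nu'\cup\nu'')\cdot S\equiv\nu\cdot F\pmod2.
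\]
So Lemma~\ref{lem:sphere} applies to $S$, and gives
\[
I^\#(W'',\nu'')\circ I^\#(G',\nu')=0.
\]
As $I^\#(G',\nu')$ is surjective, we conclude that $I^\#(W'',\nu'')=0$.
\end{proof}

\begin{thebibliography}{DMS}

\bibitem[BS21]{BS21} J.~Baldwin and S.~Sivek, \emph{Framed instanton homology and concordance}, J. Topol. \textbf{14} (2021).

\bibitem[BS23]{BS23} J.~Baldwin and S.~Sivek, \emph{Instantons and L-space surgeries}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[Bar]{Baraglia} D.~Baraglia, \emph{Constraints on embedded spheres and real projective planes in 4-manifolds from Seiberg--Witten theory}, arXiv:2410.10033.

\bibitem[Bha]{Bhat} D.~Bhat, \emph{Surgery exact triangles in instanton theory}, arXiv:2311.04242.

\bibitem[BLY]{BLY} D.~Bhat, Z.~Li and F.~Ye, \emph{Instanton 2-torsion and fibered knots}, arXiv:2512.24206.

\bibitem[CF]{CF} B.~Chow and M.~Freedman, \emph{Normal-Euler excess for disjoint nonorientable surfaces in a closed 4-manifold}, arXiv:2604.03812.

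\bibitem[DLM]{DLM} A.~Daemi, X.~Liu and M.~Miller Eismeier, \emph{Instantons, indefinite 4-manifolds, and Dehn surgery}, arXiv:2608.27904.

\bibitem[DMS]{DMS} A.~Daemi, M.~Miller Eismeier and C.~Scaduto, \emph{Equivariant instanton Floer homology: small dg-modules and connected sums}, forthcoming.

\bibitem[DS]{DS} A.~Daemi and C.~Scaduto, \emph{Equivariant aspects of singular instanton Floer homology}, Geom. Topol. \textbf{28} (2024).

\bibitem[Fre]{Freedman} M.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982).

\bibitem[FT]{FT} M.~Freedman and L.~Taylor, \emph{$\Lambda$-splitting 4-manifolds}, Topology \textbf{16} (1977).

\bibitem[Fr{\o}]{Froyshov} K.~Fr{\o}yshov, \emph{Mod 2 instanton homology and 4-manifolds with boundary}, arXiv:2307.03950.

\bibitem[GM]{GM} S.~Ghosh and M.~Miller Eismeier, \emph{Framed instanton homology and Fr{\o}yshov's invariant}, arXiv:2511.18885.

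\bibitem[GL]{GL} C.~Gordon and R.~Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978).

\bibitem[KM10]{KM10} P.~Kronheimer and T.~Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010).

\bibitem[KM11]{KM11} P.~Kronheimer and T.~Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011).

\bibitem[KM21]{KM21} P.~Kronheimer and T.~Mrowka, \emph{Instantons and some concordance invariants of knots}, J. Lond. Math. Soc. \textbf{104} (2021).

\bibitem[LRS]{LRS} A.~Levine, D.~Ruberman and S.~Strle, \emph{Nonorientable surfaces in homology cobordisms}, with an appendix by I.~Gessel, Geom. Topol. \textbf{19} (2015).

\bibitem[LY]{LY} Z.~Li and F.~Ye, \emph{Instanton dimensions of knot surgeries over arbitrary fields}, arXiv:2511.17877.

\bibitem[Mas]{Massey} W.~Massey, \emph{Proof of a conjecture of Whitney}, Pacific J. Math. \textbf{31} (1969).

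\bibitem[OSS]{OSS} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Unoriented knot Floer homology and the unoriented four-ball genus}, Int. Math. Res. Not. (2017).

\bibitem[Sca]{Scaduto} C.~Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. \textbf{8} (2015).

\end{thebibliography}

\end{document}
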